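\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ii}{\mathcal{I}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{Smooth Surfaces Containing a General Space Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a general Brill--Noether curve in $\pp^3$ lies on a surface of degree $k$, then it lies on a smooth surface of degree $k$. This holds for every degree and genus, even when the surface is unique.
\end{abstract}

\section{Introduction}

A classical way to study a curve in $\pp^3$ is to place it on a surface of low degree and treat it as a divisor there. (All varieties below are defined over $\cc$.) For this one needs to know two things:
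\begin{itemize}
\item Postulation: the degrees of the surfaces that contain the curve.
\item Smoothness: whether these surfaces can be chosen without singular points.
\end{itemize}
For general curves the first is understood. Our subject is the second: \emph{Is the surface of least degree through a general curve smooth?}

\medskip

By Brill--Noether theory, when $r \geq 3$ and $(r + 1)d - rg - r(r + 1) \geq 0$, exactly one component of the space of stable maps $\overline{M}_g(\pp^r, d)$ has as its general member a nondegenerate embedding of a curve with general moduli. Following \cite{mrc}, the points of this component are called \emph{BN-curves}. The Hilbert function of a general BN-curve $C$ is given by the maximal rank theorem, due to Ballico and Ellia \cite{be} for $r = 3$ and to Larson \cite{mrc} for all $r$. For $r = 3$ and $k \geq 2$, one has $H^1(\oo_C(k)) = 0$ (see \cite[\S 1]{mrc}), and the theorem reads
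\begin{equation} \label{mr}
h^0(\ii_C(k)) = \max(0, \chi_k(d, g)), \quad \text{where} \quad \chi_k(d, g) := \binom{k + 3}{3} - (kd + 1 - g).
\end{equation}

\begin{quest} \label{q}
Suppose a general BN-curve $C \subset \pp^r$ lies on a hypersurface of degree $k$. Is the general such hypersurface smooth?
\end{quest}

Bertini's theorem gives a positive answer whenever $\ii_C(k)$ is globally generated, which disposes of almost all degrees above the least one. In the least degree there may be nothing to move. For instance, a general elliptic curve of degree $11$ lies on exactly one quintic surface. Nor does smoothness follow from maximal rank, as a canonical curve of genus $4$ on a quadric cone shows.

For quadrics ($k = 2$), Question~\ref{q} was answered by Kad\i k\"oyl\"u \cite{kad} when $g - d + r \leq 1$, and recently by Lian \cite{lian} in all cases. For $r = 3$ and $k \leq 4$, it is within reach of the known descriptions of curves on cubic surfaces and on quartic surfaces \cite{mori, knutsen}. Here we answer it for space curves and every $k$:

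\begin{thm} \label{thm:smooth}
Let $C \subset \pp^3$ be a general BN-curve. If $C$ lies on a surface of degree $k$, then the general surface of degree $k$ containing $C$ is smooth.

In particular, the least degree of a smooth surface containing $C$ is the least integer $k \geq 2$ with $kd + 1 - g < \binom{k + 3}{3}$.
\end{thm}

The cases of Question~\ref{q} with $r \geq 4$ and $k \geq 3$ are not treated here.

Call a curve $C \subset \pp^3$ \emph{$k$-good} if $H^1(\ii_C(k)) = H^1(\oo_C(k)) = 0$ and $C$ lies on a smooth surface of degree $k$. This is an open condition in flat families. By \eqref{mr}, Theorem~\ref{thm:smooth} is equivalent to:

\begin{thm} \label{main}
If $k \geq 2$ and $\chi_k(d, g) \geq 1$, then a general BN-curve of degree $d$ and genus $g$ in $\pp^3$ is $k$-good.
\end{thm}

We pass from $k - 2$ to $k$ by moving part of the curve into a smooth quadric $Q$. This is the method of Hirschowitz \cite{hir}; the use of curves of bidegrees $(1, b)$ and $(2, b)$ on $Q$ follows Appendix~B of \cite{mrc}. When $\chi_k(d, g) = 1$, such a degeneration has a single limiting surface, which one cannot choose. We therefore degenerate to curves with spatial triple points. Pulling apart the three branches at such a point prescribes the tangent cone of the limiting surface, and \emph{any} nondegenerate cone through the three tangent lines can be prescribed. As a result, the general member of a larger linear system is a limit, and Bertini's theorem applies to that system. To make the numbers match in low genus we also pull apart nodes, a device of Hartshorne and Hirschowitz \cite{hh}.

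\paragraph{Notation:} From now on all BN-curves are in $\pp^3$. We put
\[N_k = \tbinom{k + 3}{3}, \qquad \rho(d, g) = 4d - 3g - 12, \qquad h = \chi_k(d, g),\]
\[E = \{(4, 1), (5, 2), (6, 2), (6, 4), (7, 5), (8, 6)\}.\]
A \emph{triple point} of a curve always consists of three smooth branches with linearly independent tangents. Besides \eqref{mr}, the induction uses three known results:
\begin{enumerate}
\item[(A)] If $(d, g) \notin E$, a general BN-curve satisfies $H^1(N_C(-2)) = 0$; equivalently, it meets a quadric in general points \cite[Theorem~1.4]{section}.
\item[(B)] A general BN-curve of degree $d$ passes through $2d - 1$ general points \cite[Theorem~1.1]{vogt}.
\item[(C)] Let two BN-curves of degrees $d_1$ and $d_2$ be glued at $n \geq 1$ general points of $\pp^3$. If the union has $\rho \geq 0$, and we do not have $n = 2d_1 = 2d_2$, then the union is a BN-curve \cite[Theorem~1.5]{rbn2}.
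\end{enumerate}

\paragraph{Organization of the paper:}
Section~\ref{sec:local} contains four elementary lemmas. In Section~\ref{sec:deg} we construct the degenerations, and record the inequalities under which each exists. Section~\ref{sec:small} treats curves whose degree is small compared with $k$, and Section~\ref{sec:base} treats the base cases $k \leq 4$. In Section~\ref{sec:ind} we complete the induction, using a numerical lemma proved in Appendix~\ref{app}.

\section{Branches and Pencils \label{sec:local}}

The first two lemmas describe what happens to a surface when branches of a curve on it are pulled apart.

\begin{lm} \label{lm:sep}
Let $\gamma_i(t, \sigma)$ be two or three holomorphic families of arcs in $\cc^3$, with $\gamma_i(0, 0) = 0$. Suppose that the vectors $\tau_i = \partial_\sigma \gamma_i(0, 0)$ are independent, and that the affine lines $L_i = \partial_t \gamma_i(0, 0) + \cc \tau_i$ are pairwise skew. Let $F_t$ be a holomorphic family of functions with $F_t(\gamma_i(t, \sigma)) = 0$. Then:
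\begin{enumerate}
\item $F_0$ is singular at $0$, and its quadratic part is the quadratic part of a polynomial of degree at most $2$ vanishing on all the $L_i$.
\item If $F_0$ has an ordinary double point at $0$, then $\{F_t = 0\}$ is smooth in a fixed neighborhood of $0$ for all small $t \neq 0$.
\end{enumerate}
\end{lm}
\begin{proof}
Expand $F_t(t\xi) = \sum t^m P_m(\xi)$. Then $\deg P_m \leq m$, and $P_m$ has the same part of degree $m$ as $F_0$. As $t \to 0$, the arc $\sigma \mapsto \gamma_i(t, t\sigma)/t$ tends to $L_i$, so the first nonzero $P_m$ vanishes on the $L_i$. No plane contains two skew lines, so $P_0 = P_1 = 0$. This gives the first claim.

In the second case, $P_2$ has a unique critical point $\xi_0$. We have $P_2(\xi_0) \neq 0$, since a quadric cone of rank $3$ contains no skew lines. For small $t$, the function $F_t$ has a unique critical point near $0$. It is $t \xi_0 + O(t^2)$, and the value of $F_t$ there is $t^2 P_2(\xi_0) + O(t^3) \neq 0$.
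\end{proof}

\begin{lm} \label{lm:three}
Let $\tau_1, \tau_2, \tau_3$ be a basis of $\cc^3$, and $\varphi$ a nondegenerate quadratic form vanishing at each $\tau_i$. Given skew lines $L_1, L_2$ with directions $\tau_1, \tau_2$, there is a line $L_3$ with direction $\tau_3$, skew to both, such that the unique quadric containing $L_1 \cup L_2 \cup L_3$ has quadratic part proportional to $\varphi$.
\end{lm}
\begin{proof}
Take affine coordinates $(u, v, w)$ with axes along the $\tau_i$, in which $L_1 = \{v = w = 0\}$ and $L_2 = \{u = 0, w = 1\}$. Then $\varphi = a uv + b uw + c vw$ with $abc \neq 0$. The polynomial $a uv + b uw + c v(w - 1)$ vanishes on $L_1$, on $L_2$, and on $L_3 = \{u = c/a, v = -b/a\}$.
\end{proof}

The other two lemmas are consequences of Bertini's theorem.

\begin{lm} \label{lm:nodal}
Let $\{q = 0\}$ and $\{F' = 0\}$ be smooth surfaces of degrees $2$ and $k - 2$, meeting transversely in a curve $Y$. Let $G$ be a form of degree $k$ which is singular at the points of a finite set $\Delta \subset Y$. Suppose $G|_Y$ has zeros of order exactly two at $\Delta$, and only simple zeros elsewhere. Then for small $\epsilon \neq 0$, the surface $qF' + \epsilon G = 0$ has ordinary double points at $\Delta$ and is smooth elsewhere.
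\end{lm}
\begin{proof}
Let $p$ be a limit of singular points as $\epsilon \to 0$. Then $p \in Y$, and we may take local coordinates $(q, F', w)$ at $p$. The singular points satisfy $G = 0$ by Bertini's theorem, as well as
\[F' + \epsilon \, \partial_q G = q + \epsilon \, \partial_{F'} G = \partial_w G = 0.\]
So $p$ is a multiple zero of $G|_Y$, i.e.\ $p \in \Delta$. At a point $p \in \Delta$ we have $\partial_w^2 G \neq 0$, so the three displayed equations have invertible Jacobian for $\epsilon = 0$. For small $\epsilon$ they thus have a unique solution near $p$, which is nondegenerate. This solution is $p$.
\end{proof}

\begin{lm} \label{lm:pencil}
Let $|M|$ be a basepoint free linear system of dimension $m$ on a smooth projective surface, defining a generically finite map. The members through $m - 1$ general points form a general pencil in $|M|$. In particular, its base scheme is finite and reduced, and misses any curve fixed in advance.

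Moreover, the general member of any pencil with finite reduced base scheme is transverse to any given smooth curve.
\end{lm}
\begin{proof}
A general subspace of codimension $2$ in $\pp^m$ is spanned by its intersection with the image of the surface. So the span of $m - 1$ general points of the image is general, which gives the first claim. For the second, use Bertini's theorem on the curve away from the base points. At a base point, two generators of the pencil have independent differentials.
\end{proof}

\section{Degenerations \label{sec:deg}}

In this section $k \geq 5$, and $Q = \{q = 0\}$ is a smooth quadric. We first isolate the properties that a degenerate curve must have.

\begin{defi} \label{def:conf}
A \emph{configuration} consists of a reduced curve $C^\circ = C' \cup C''$, and a smooth surface $X' = \{F' = 0\} \supset C'$ of degree $k - 2$ meeting $Q$ transversely in a curve $Y$, subject to the following.
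\begin{enumerate}
\item \label{c1} $C'$ is $(k - 2)$-good. Its normalization $\tilde{C}'$ is transverse to $Q$, and $H^1(N_{\tilde{C}'}(-2)) = 0$.
\item \label{c2} $C'' = \{c = 0\} \subset Q$ is a nodal curve of bidegree $(k - \alpha, k - \beta)$ with $\alpha, \beta \geq 1$, all of whose branches are transverse to $Y$. Each component of its normalization $\tilde{C}''$ has genus less than its degree.
\item \label{c3} The singularities of $C^\circ$ are a set $\Gamma \subset C' \cap C''$ of nodes, triple points $x_1, \ldots, x_j \in C' \cap C''$, and nodes $z_1, \ldots, z_s \in Y \smallsetminus C'$ of $C''$. Either every $x_i$ is a node of $C''$ (the \emph{first kind}), or $(j, s) = (1, 0)$ and $x_1$ is a node of $C'$ (the \emph{second kind}).
\item \label{c4} Let $S$ consist of the points of $C' \cap Q$ not on $C''$, together with $x_1$ for the second kind. Then $S$ imposes independent conditions on $\oo_Q(\alpha, \beta)$, and $W'' := H^0(\ii_{S \subset Q}(\alpha, \beta))$ contains a pencil whose base scheme is finite, reduced, and disjoint from $C'' \smallsetminus S$.
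\item \label{c5} For the first kind, the $x_i$ impose independent conditions on $W''$, and the $j + s$ linear conditions
\begin{equation} \label{conds}
dA(x_i) \in \cc \cdot dF'(x_i), \qquad A(z_l) = 0
\end{equation}
on $A \in W' := H^0(\ii_{C'}(k - 2))$ are independent.
\end{enumerate}
We write $f \colon \tilde{C}' \cup_\Gamma \tilde{C}'' \to \pp^3$ for the normalization of $C^\circ$ at the $x_i$ and $z_l$.
\end{defi}

\begin{prop} \label{prop:smooth}
Suppose there is a configuration for which $f$ is a BN-curve of degree $d$ and genus $g$. Then a general BN-curve of degree $d$ and genus $g$ is $k$-good.

Suppose also that some line in $C''$ contains exactly one point of $\Gamma$, and that deleting this line from $f$ leaves a BN-curve. Then the union of a general BN-curve of degree $d - 1$ and genus $g$ with a general line meeting it is $k$-good.
\end{prop}
\begin{proof}
We find a nodal surface containing $C^\circ$, and then deform $f$ so that this surface follows and becomes smooth.

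\medskip \noindent \emph{The linear system.}
Near $x_i$, take coordinates in which $C^\circ$ has ideal $(uv, uw, vw)$. For the first kind we may take $q = w$ and $c = uv$. For the second kind we may take $q = v + w$ and $c = v$; the ideal then restricts on $Q$ to $c \cdot (u, v)$. In both cases $C^\circ \cap Q$ has ideal $c \cdot \ii_{S \subset Q}$, so we have an exact sequence
\[0 \to \ii_{C'}(k - 2) \xrightarrow{\ q\ } \ii_{C^\circ}(k) \to \ii_{S \subset Q}(\alpha, \beta) \to 0.\]
The outer terms have no higher cohomology. Normalizing a triple point raises $\chi(\oo)$ by $2$, and normalizing a node raises it by $1$. Hence $\dim W' + \dim W'' = h + 2j + s$.

Let $W \subset H^0(\ii_{C^\circ}(k))$ consist of the forms singular at every $z_l$, and $W'_z \subset W'$ of the forms vanishing at every $z_l$. The differential at $z_l$ of a form vanishing on $C^\circ$ is a multiple of $dq$, and the $z_l$ impose independent conditions on $W'$. We thus have an exact sequence
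\[0 \to W'_z \xrightarrow{\ q\ } W \to W'' \to 0, \qquad \dim W = h + 2j.\]
Every element of $W$ is singular at the $x_i$ as well, and $qF' \in W$.

\medskip \noindent \emph{The surface.}
Let $D \in W''$ be a general member of the pencil in \eqref{c4}, and lift it to $G \in W$, so that $G|_Q = cD$. By \eqref{c2}, \eqref{c4}, and Lemma~\ref{lm:pencil}, the zeros of $G|_Y$ are double at the $x_i$ and $z_l$, and simple elsewhere. By Lemma~\ref{lm:nodal}, a general $F \in W$ has ordinary double points at the $x_i$ and $z_l$, and no other singularities.

The quadratic part $\varphi_i(F)$ of $F$ at $x_i$ lies in $T_i = \langle uv, uw, vw \rangle$. We claim that for general $F$, the map
\[\delta_F \colon W \to \bigoplus_{i = 1}^j T_i / \langle \varphi_i(F) \rangle\]
is surjective. Since $\varphi_i(qF') \neq 0$, it is enough to check this for $F = qF'$. For the first kind, $\varphi_i(qF') \in \langle uw, vw \rangle$. By \eqref{c5}, the subspace $qW'_z$ surjects onto $\bigoplus \langle uw, vw \rangle / \langle \varphi_i(qF') \rangle$. The coefficients of $uv$ are the values at the $x_i$ of the image in $W''$, and these are arbitrary, again by \eqref{c5}. For the second kind, $\varphi_1(qF')$ is a multiple of $u(v + w)$, and restriction to $Q$ identifies $T_1 / \langle \varphi_1(qF') \rangle$ with $c \cdot \langle u, v \rangle$. So $\delta_F$ sends a form to the differential at $x_1$ of its image in $W''$. This is surjective because $x_1$ is a reduced base point of the pencil in \eqref{c4}.

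We fix a general $F \in W$; thus $\dim \ker \delta_F = h$.

\medskip \noindent \emph{The deformation.}
On $\tilde{C}''$ we have
\[0 \to K_{\tilde{C}''}(2) \to N_{\tilde{C}''} \xrightarrow{\ dq\ } \oo_{\tilde{C}''}(2) \to 0.\]
The outer terms are nonspecial, and $\oo_{\tilde{C}''}(2)$ is very ample, by \eqref{c2}. In the sequence
\[0 \to N_f|_{\tilde{C}'}(-\Gamma) \to N_f \to N_f|_{\tilde{C}''} \to 0,\]
the outer terms contain $N_{\tilde{C}'}(-2)$ and $N_{\tilde{C}''}$ with finite colength. So $H^1(N_f) = 0$, and $f$ is a smooth point of the space of stable maps.

A first-order deformation of $f$ preserving the nodes is a pair of sections $\nu'$ of $N_{\tilde{C}'}$ and $\nu''$ of $N_{\tilde{C}''}$, which agree in $T_p \pp^3 / (T_p C' + T_p C'')$ at each $p \in \Gamma$. It assigns to each branch of $C^\circ$ at $x_i$ or $z_l$ an affine line in the tangent space, as in Lemma~\ref{lm:sep}. Choose $\nu''$ so that $dq(\nu'')$ has different values on the two branches at each node of $C''$. The two corresponding lines are then skew. Since $H^1(N_{\tilde{C}'}(-2)) = 0$, the values of $\nu'$ at the points over $Q$ can be prescribed arbitrarily. We choose them to match $\nu''$ along $\Gamma$. At each $x_i$ we use Lemma~\ref{lm:three} to make the three lines pairwise skew, and contained in a quadric with quadratic part $\varphi_i(F)$.

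Take an arc $f_t$ with $f_0 = f$ and this tangent vector, whose members for small $t \neq 0$ are embedded BN-curves $C_t$ with $H^1(\oo_{C_t}(k)) = 0$. Let $\Lambda = \lim_{t \to 0} H^0(\ii_{C_t}(k))$. Then $\dim \Lambda \geq h$, while $\Lambda \subset \ker \delta_F$ by the first part of Lemma~\ref{lm:sep}. So $\Lambda = \ker \delta_F$. In particular $H^1(\ii_{C_t}(k)) = 0$, and $F$ extends to a family of forms $F_t$ vanishing on $C_t$. By the second part of Lemma~\ref{lm:sep}, the surface $\{F_t = 0\}$ is smooth for small $t \neq 0$. Thus $C_t$ is $k$-good.

For the last assertion, the map obtained by deleting the line is unobstructed, by the argument used for $f$. So the locus where the node on this line persists is smooth at $f$, and its general member is a union of the stated type. Our first-order deformation is tangent to this locus, and we take the arc $f_t$ inside it.
\end{proof}

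The next lemma is the gluing argument of \cite[Appendix~B]{mrc}.

\begin{lm} \label{lm:bn}
Let $C_1$ be a smooth BN-curve transverse to $Q$, with $H^1(N_{C_1}(-2)) = 0$. Let $B \subset Q$ be an irreducible nodal curve of bidegree $(1, b)$ or $(2, b)$ and degree at least $3$, with normalization $\tilde{B}$. Let $\Gamma_0 \subset C_1 \cap B$ consist of $n$ smooth points of $B$, where $1 \leq n \leq 2 \deg B - 1$. If $C_1 \cup_{\Gamma_0} \tilde{B} \to \pp^3$ has $\rho \geq 0$, then it is a BN-curve. It remains one if lines are attached to it, each at a single point.
\end{lm}
\begin{proof}
The curve $\tilde{B}$ has gonality at most $2$ and maps birationally onto its image, so $\oo_{\tilde{B}}(1)$ is nonspecial. Being nondegenerate, $\tilde{B} \to \pp^3$ is thus a BN-curve. By (B), we can deform $(\tilde{B}, \Gamma_0)$ so that $\Gamma_0$ becomes general in $\pp^3$. As $H^1(N_{C_1}(-\Gamma_0)) = 0$, the curve $C_1$ follows this deformation, and (C) applies.

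For the last claim it suffices to attach a line $L$ to a general BN-curve $C$. We have $H^1(T_{\pp^3}|_C) = 0$ by the Gieseker--Petri theorem, and $H^1(T_{\pp^3}|_L(-1)) = 0$. So $H^1(T_{\pp^3}|_{C \cup L}) = 0$, and $C \cup L$ deforms to a curve with general moduli.
\end{proof}

We now construct configurations of the first kind. Given $(k, d, g)$ and integers $e$, $g'$, $j$, $s$, we put
\[d' = d - e, \qquad h' = \chi_{k - 2}(d', g'), \qquad h'' = h - h' + 2j + s,\]
and note that
\begin{equation} \label{diff}
h - h' = (k + 1)^2 - (k - 2)e - 2d + (g - g').
\end{equation}

\begin{defi}
The tuple $(e, g', j, s)$ \emph{satisfies $\mathsf{G}$} if
\begin{gather*}
g' \geq 0, \qquad \rho(d', g') \geq 0, \qquad (d', g') \notin E, \\
0 \leq j \leq 2, \qquad s \geq 0, \qquad h' \geq 1 + j + s, \qquad h'' \geq 2,
\end{gather*}
and, in case $s > 0$, also $k \geq 6$ and $\chi_{k - 4}(d', g') \leq 0$.

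It \emph{satisfies $\mathsf{R}$} if, with $e_0 = e - j - s$ and $n = g - g' + 1$,
\begin{gather*}
e_0 \geq 3, \qquad e \leq k, \qquad \rho(d - j - s, g) \geq 0, \\
1 \leq n \leq 2e_0 - 2 - j - s, \qquad n + 2j + s \leq 2d',
\end{gather*}
and, in case $s > 0$, also $j = 2$ and $2d' \geq 2k + s + 3$.

It \emph{satisfies $\mathsf{H}$} if, with $g'' = e - 3 - j - s$ and $n = g - g' - g'' + 1$,
\[g'' \geq 0, \qquad e \leq k + 1, \qquad 1 \leq n \leq \min(2e - 1, 3g'' + 4), \qquad n + j \leq 2d'.\]
\end{defi}

The curve $C''$ will have bidegree $(1, e - 1)$ in case $\mathsf{R}$ and $(2, e - 2)$ in case $\mathsf{H}$. This fixes $(\alpha, \beta)$, and the upper bounds on $e$ say that $\beta \geq 1$. The set $S$ will have $2d' - n - 2j - s$ points, respectively $2d' - n - j$ points. By \eqref{diff}, in both cases this number equals
\begin{equation} \label{sizeS}
(\alpha + 1)(\beta + 1) - h''.
\end{equation}

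\begin{prop} \label{prop:first}
Assume Theorem~\ref{main} in degree $k - 2$. If some $(e, g', j, s)$ satisfies $\mathsf{G}$ and one of $\mathsf{R}$ or $\mathsf{H}$, then Theorem~\ref{main} holds for $(k, d, g)$. In case $\mathsf{R}$ with $j \geq 1$, the second conclusion of Proposition~\ref{prop:smooth} holds too.
\end{prop}
\begin{proof}
Let $C'$ be a general BN-curve of degree $d'$ and genus $g'$. It is $(k - 2)$-good, and $H^1(N_{C'}(-2)) = 0$ by (A). Let $X' = \{F' = 0\}$ be a smooth surface of degree $k - 2$ containing it.

\medskip \noindent \emph{The points $x_i$.}
Let $A_0 \neq 0$ be a form of least degree vanishing on $C'$. Its partial derivatives do not all vanish on $C'$. So the map $d \colon W' \to H^0(N_{C'}^\vee(k - 2))$ is injective if $\deg A_0 = k - 2$. Otherwise it has rank at least $4$, as one sees from the multiples of $A_0$. Since $dF'$ vanishes nowhere on the connected curve $C'$, the induced map from $W'$ to the sections of the line bundle $N_{C'}^\vee(k - 2) / \oo_{C'} \cdot dF'$ has rank at least $\min(h', 4) - 1 \geq j$. The first $j$ conditions in \eqref{conds} are therefore independent for general points $x_1, \ldots, x_j \in C'$.

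\medskip \noindent \emph{The quadric.}
In case $\mathsf{H}$, let $Q$ be a general quadric through the $x_i$.

In case $\mathsf{R}$, let $\ell_i$ join $x_i$ to another general point $y_i \in C'$. This line meets $C'$ only at $x_i$ and $y_i$, and we claim it is transverse to $X'$. At $x_i$ and $y_i$ this holds because $C'$ is nondegenerate. Elsewhere, consider the family of secant lines at pairs of points with skew tangents. Away from the two marked points on each line, its total space is \'etale over $\pp^3$. So the preimage of $X'$ is smooth there, and the claim follows from generic smoothness. Let $Q$ be a general quadric containing the $\ell_i$, with its rulings labeled so that they have bidegree $(0, 1)$.

In both cases $Q$ is smooth, and is transverse to $C'$ and $X'$.

\medskip \noindent \emph{The points $z_l$.}
Suppose $l \leq s$, and that $z_1, \ldots, z_{l - 1} \in Y$ have been chosen so that the conditions \eqref{conds} imposed so far are independent. They hold for $F'$ and, as $h' \geq 1 + j + s$, for some $A$ not proportional to $F'$. If $A$ vanished on $Y$, some $A - \lambda F'$ would be divisible by $q$. This is impossible, as $H^0(\ii_{C'}(k - 4)) = 0$ by \eqref{mr}. So $A$ has at most $2(k - 2)^2$ zeros on the irreducible curve $Y$, and any other point $z_l \in Y \smallsetminus C'$ gives a new independent condition. In case $\mathsf{H}$ we take any such point.

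In case $\mathsf{R}$, we require $z_l$ to lie on a line $m_l$ of bidegree $(0, 1)$ through a point of $C' \cap Q$ not used before. The pairs $(Q, p)$ with $Q \supset \ell_1 \cup \ell_2$ and $p \in C' \cap Q \smallsetminus (\ell_1 \cup \ell_2)$ form an irreducible family. For its general member, the line of bidegree $(0, 1)$ through $p$ is a general line meeting $C'$. So for our $Q$, each of these $2d' - 4$ lines meets $C'$ once and is transverse to $X'$. At least $2d' - 3 - s \geq 2k$ of them are unused, and together they contain at least $2k(k - 3) > 2(k - 2)^2$ points of $Y \smallsetminus C'$. One of these points serves as $z_l$.

\medskip \noindent \emph{Making the points general.}
Now fix $Q$. Since $H^1(N_{C'}(-2)) = 0$, every small motion of the points $C' \cap Q$ on $Q$ comes from a deformation of $C'$. Since $H^1(\ii_{C'}(k - 2)) = 0$ and the $z_l$ impose independent conditions on $W'$, the surface $X'$ follows every small motion of $C'$ and the $z_l$. The smoothness, transversality, and independence obtained above are open conditions. We may thus assume that the points of $C' \cap Q$ and the $z_l$ are general on $Q$, subject only, in case $\mathsf{R}$, to the prescribed pairs lying on lines $\ell_i$ and $m_l$ of bidegree $(0, 1)$.

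Divide the unused points of $C' \cap Q$ into a set $\Gamma_0$ of $n$ points and a remainder $S$. By \eqref{sizeS}, we have $\dim W'' = h'' \geq 2 \geq j$, so the $x_i$ impose independent conditions on $W''$. By Lemma~\ref{lm:pencil}, the space $W''$ contains a pencil with finite reduced base scheme $Z$, which misses the $x_i$, the $z_l$, and the lines $\ell_i$ and $m_l$.

\medskip \noindent \emph{The curve $C''$.}
In case $\mathsf{R}$, let $B$ be a general curve of bidegree $(1, e_0 - 1)$ through $\Gamma_0$, the $x_i$, and the $z_l$. These are at most $2e_0 - 2$ general points, independent of $Z$, and the linear system has dimension $2e_0 - 1$. By Lemma~\ref{lm:pencil}, the curve $B$ is smooth, misses $Z$, and is transverse to $Y$. It meets $\ell_i$ only at $x_i$, and $m_l$ only at $z_l$. We take $C'' = B \cup \bigcup \ell_i \cup \bigcup m_l$.

In case $\mathsf{H}$, blow up $Q$ at the $x_i$ and $z_l$. Let $|M|$ be the system on the blowup given by curves of bidegree $(2, e - 2)$ singular at these points. Contracting the strict transforms of the lines of bidegree $(0, 1)$ through these general points yields $\mathbb{F}_0$ or $\mathbb{F}_1$. The class $M$ is pulled back from the class of degree $2$ on the fibers with square $4(g'' + 1)$. Thus $|M|$ is basepoint free and big, of dimension $3g'' + 5$, and its general member is a smooth irreducible curve of genus $g''$. Take a general member through $\Gamma_0$. By Lemma~\ref{lm:pencil}, it misses $Z$, is transverse to the exceptional curves and to the strict transform of $Y$, and misses the points where these cross. We take $C'' = B$ to be its image in $Q$.

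In both cases we obtain a configuration of the first kind, for which $f$ has degree $d$ and genus $g$. By Lemma~\ref{lm:bn}, the map $f$ is a BN-curve, and it remains one when a line is deleted. We conclude by Proposition~\ref{prop:smooth}.
\end{proof}

For $s = 0$, the two cases combine into a single criterion.

\begin{lm} \label{lm:s0}
Suppose $(e, g', j, 0)$ satisfies $\mathsf{G}$, and that $m = g - g'$ satisfies
\[3 + j \leq e \leq k + 1 \quad \text{and} \quad 0 \leq m \leq \min(3e - 5 - j, \ 4e - 9 - 4j),\]
with $m \geq e - 3 - j$ if $e = k + 1$. Suppose also that $h'' = 2$, or that $j = 0$ and $d' \geq e$. Then $(e, g', j, 0)$ satisfies $\mathsf{R}$ or $\mathsf{H}$.
\end{lm}
\begin{proof}
If $m \geq e - 3 - j$ we use $\mathsf{H}$, where the bounds on $m$ become those on $n$. Otherwise we use $\mathsf{R}$. Then $e_0 \geq m + 4$, which gives $n \leq 2e_0 - 2 - j$ and $\rho(d - j, g) = \rho(d', g') + 4e_0 - 3m \geq 0$. In either case, the inequality involving $2d'$ follows from \eqref{sizeS} if $h'' = 2$, and from $n < 2e$ if $j = 0$ and $d' \geq e$.
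\end{proof}

Finally, we construct configurations of the second kind.

\begin{prop} \label{prop:second}
Let $C' = C_1 \cup L$, where $C_1$ is a general BN-curve of degree $d' - 1$ and genus $g'$, with $(d' - 1, g') \notin E$, and $L$ is a general line meeting $C_1$. Suppose $C'$ is $(k - 2)$-good, and that $h = h' = 1$ and $\rho(d - 1, g) \geq 0$. Let $a \in \{1, 2\}$, and put $e = d - d'$ and $n = g - g' - (a - 1)(e - 3) + 1$. If
\[3 \leq e \leq k + a - 1 \quad \text{and} \quad 1 \leq n \leq 2e - 4,\]
then Theorem~\ref{main} holds for $(k, d, g)$.
\end{prop}
\begin{proof}
Let $X' \supset C'$ be a smooth surface of degree $k - 2$. Let $Q$ be a general quadric through the node $x_1$ of $C'$, and write $L \cap Q = \{x_1, y\}$. By (A), the points of $C_1 \cap Q$ and $y$ are general on $Q$, and $\tilde{C}' = C_1 \sqcup L$ has $H^1(N_{\tilde{C}'}(-2)) = 0$.

Put $(\alpha, \beta) = (k - a, k - e + a)$. By \eqref{diff}, we have $2(d' - 1) - n = (\alpha + 1)(\beta + 1) - 2 > 0$. Divide $C_1 \cap Q$ into a set $\Gamma_0$ of $n$ points and a remainder $S \ni x_1$. By Lemma~\ref{lm:pencil}, $W''$ is a pencil with finite reduced base scheme $Z$.

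Let $C''$ be a general curve of bidegree $(a, e - a)$ through $x_1$, $y$, and $\Gamma_0$. These are at most $2e - 2$ general points, and the linear system has dimension at least $2e - 1$. So $C''$ is smooth and transverse to $Y$. It misses $Z \smallsetminus \{x_1\}$, since $y$ and $\Gamma_0$ are independent of $S$. The two branches of $C'$ at $x_1$ span $T_{x_1} X'$, so $x_1$ is a triple point of $C' \cup C''$. We have obtained a configuration of the second kind. Its map $f$ consists of $C_1 \cup_{\Gamma_0} C''$ with $L$ attached at $y$, so Lemma~\ref{lm:bn} and Proposition~\ref{prop:smooth} apply.
\end{proof}

\section{Curves of Small Degree \label{sec:small}}

In this section we treat the case $k \geq 3$ and $\chi_{k - 1}(d, g) \geq 0$, apart from $(k, d, g) = (3, 7, 5)$. It suffices to show that $\ii_C(k)$ is globally generated. A general section is then smooth off $C$ by Bertini's theorem. It is smooth along $C$ because a general section of the globally generated rank $2$ bundle $N_C^\vee(k)$ vanishes nowhere.

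By \eqref{mr}, we have $H^1(\ii_C(k - 1)) = 0$. If also $H^1(\oo_C(k - 2)) = 0$, then $\ii_C$ is $k$-regular, and we are done. This vanishing holds when $k \geq 4$, and when $k = 3$ and $d \geq g + 3$. What remains is $k = 3$ and $(d, g) \in \{(6, 4), (7, 5)\}$. In the first of these cases $C$ is the intersection of a quadric and a cubic, so $\ii_C(3)$ is globally generated.

\section{Quadrics, Cubics, and Quartics \label{sec:base}}

In this section we finish the proof of Theorem~\ref{main} for $k \leq 4$. The case $k = 2$ is contained in Lian's theorem \cite{lian} that Question~\ref{q} has a positive answer for quadrics. For $k = 3$ and $k = 4$, we exhibit one $k$-good BN-curve for each remaining $(d, g)$.

We recognize BN-curves as follows. Suppose $\rho(d, g) \geq 0$, and consider the smooth nondegenerate curves with
\begin{equation} \label{spec}
h^1(\oo_C(1)) = \max(0, g - d + 3) \leq 2.
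\end{equation}
They form an irreducible family. Indeed, they are parametrized by an open subset of a bundle over the universal Picard variety or, via $K_C(-1)$, over the universal space of effective divisors or of pencils. The space of pencils of degree $m$ has pure dimension $2g + 2m - 5$ \cite[Chapter~XXI]{acg}, so the irreducible Hurwitz space is dense in it. As the general BN-curve satisfies \eqref{spec}, every curve in this family is a BN-curve.

\paragraph{Cubics:} Write a smooth cubic surface $X$ as the blowup of $\pp^2$ at six points, with hyperplane class $H$. Let $(a; b_1, \ldots, b_6)$ be the class of plane curves of degree $a$ with multiplicities $b_i$. The pairs $(d, g)$ left by Section~\ref{sec:small}, and a class $C$ for each, are:
\[\begin{array}{cl@{\qquad\qquad}cl}
(5, 0) & (2; 1, 0, 0, 0, 0, 0) & (7, 3) & (4; 1, 1, 1, 1, 1, 0) \\
(6, 0) & (2; 0, 0, 0, 0, 0, 0) & (7, 4) & (5; 2, 2, 1, 1, 1, 1) \\
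(6, 1) & (3; 1, 1, 1, 0, 0, 0) & (7, 5) & (6; 2, 2, 2, 2, 2, 1) \\
(6, 2) & (4; 2, 1, 1, 1, 1, 0) & (8, 6) & (6; 2, 2, 2, 2, 1, 1)
\end{array}\]
Each class has $0 \leq C \cdot \ell \leq 4$ for all $27$ lines $\ell$. Also $C^2 > 0$ and $(4H - C)^2 = 46 - 7d + 2g > 0$. So $C$ and $4H - C$ are nef and big. The general curve in $|C|$ is therefore smooth and irreducible, and Kawamata--Viehweg vanishing gives
\[H^1(\ii_C(3)) = H^1(\oo_X(3H - C)) = 0\]
for every curve in $|C|$. Condition \eqref{spec} follows from $d > 2g - 2$, or from Clifford's theorem for $(7, 5)$ and $(8, 6)$. This settles $k = 3$.

The class $(2; 0, 0, 0, 0, 0, 0)$ contains the union of a smooth curve of class $(2; 1, 0, 0, 0, 0, 0)$ with a line meeting it once. Likewise $(4; 1, 1, 1, 1, 1, 0)$ contains the union of a smooth curve of class $(4; 1, 1, 1, 1, 1, 1)$ with such a line. We thus also obtain:

\begin{lm} \label{lm:cubic}
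The union of a general BN-curve of degree and genus $(5, 0)$ or $(6, 3)$ with a general line meeting it is $3$-good.
\end{lm}

\paragraph{Quartics:} The pairs left by Section~\ref{sec:small} are $d = 7$ with $g \leq 1$; $d = 8$ with $g \leq 4$; $d = 9$ with $3 \leq g \leq 7$; and $d = 10$ with $7 \leq g \leq 9$. All have $g < d^2/8$ and $(d, g) \neq (5, 3)$. Under these conditions there is a smooth quartic $X$, containing a smooth irreducible curve $C$ of degree $d$ and genus $g$, with $\operatorname{Pic} X = \mathbb{Z} H \oplus \mathbb{Z} C$; see \cite{mori} and \cite[Theorem~1.1]{knutsen}.

Let $M$ be an effective divisor of class $aH \pm C$. Suppose $M = M_1 + M_2$ with each $M_i$ effective and nonzero, and let $c_i$ be the coefficient of $C$ in $M_i$. Then $c_1 + c_2 = \pm 1$, so $c_1 c_2 \leq 0$, and
\[4 M_1 \cdot M_2 = (H \cdot M_1)(H \cdot M_2) - c_1 c_2 (d^2 - 8g + 8) > 0.\]
Thus $M$ is numerically connected. So $h^0(\oo_M) = 1$, and $H^1(\oo_X(M)) = 0$ by Serre duality.

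If $4H - C$ is effective, this gives $H^1(\ii_C(4)) = H^1(\oo_X(4H - C)) = 0$. If it is not, the same vanishing follows from $h^0 = h^2 = 0$ and $\chi(\oo_X(4H - C)) = h - 1 \geq 0$. Similarly, $h^1(\oo_C(1)) = h^0(\oo_X(C - H))$ is either $0$ or $\chi(\oo_X(C - H)) = g - d + 3$, which gives \eqref{spec}. This settles $k = 4$.

\section{The Inductive Argument \label{sec:ind}}

By Sections~\ref{sec:small} and~\ref{sec:base}, it remains to prove Theorem~\ref{main} when $(k, d, g)$ is \emph{critical}, by which we mean
\[k \geq 5, \qquad g \geq 0, \qquad \rho(d, g) \geq 0, \qquad \chi_k(d, g) \geq 1, \qquad \chi_{k - 1}(d, g) \leq -1.\]
We need two numerical facts.

\begin{lm} \label{lm:five}
Let $k \equiv 5 \pmod 6$ with $k \geq 11$, let $d = (k^2 + 6k + 11)/6$, and let $1 \leq g \leq (k + 1)/3$. Then some $(e, g', 2, s)$ satisfies $\mathsf{G}$ and $\mathsf{R}$.
\end{lm}
\begin{proof}
Write $k = 3u + 2$, so $u \geq 3$ and $h = g \leq u + 1$. Take $e = 2u + 3$, $g' = 0$, and $s = \max(0, u - 2 - g)$. Then $d' = (k + 1)^2/6 \geq 2k + 2$, and
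\[h' = u \geq 3 + s, \qquad h'' = g - u + 4 + s \geq 2, \qquad \chi_{k - 4}(d', 0) = h' + 2d' - (k - 1)^2 < 0.\]
Also $e_0 \geq u + 4 > g$, so $\rho(d - 2 - s, g) = \rho(d', 0) + 4e_0 - 3g \geq 0$. The upper bound on $n = g + 1$ reads $g + 3s + 7 \leq 4u + 4$, which holds for either value of $s$. The other conditions follow from $d' \geq 2k + 2$ and $e \leq k$.
\end{proof}

\begin{lm} \label{lm:num}
Let $(k, d, g)$ be critical. Then some $(e, g', j, s)$ satisfies $\mathsf{G}$ and one of $\mathsf{R}$ or $\mathsf{H}$, except possibly when:
\begin{itemize}
\item $k = 5$ and $(d, g) \in \{(11, 1), (12, 6), (13, 11)\}$; or
\item $k \equiv 1 \pmod 6$ with $k \geq 13$, and $(d, g) = ((k^2 + 6k + 11)/6, 1)$.
\end{itemize}
\end{lm}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume the theorem in all degrees below $k$. By Proposition~\ref{prop:first}, only the exceptions in Lemma~\ref{lm:num} remain. All of them have $h = 1$, and we apply Proposition~\ref{prop:second}.

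For $k = 5$, the curve $C'$ is $3$-good by Lemma~\ref{lm:cubic}, and we take:
\[\begin{array}{c|cccc}
(d, g) & (d' - 1, g') & e & a & n \\ \hline
(11, 1) & (5, 0) & 5 & 1 & 2 \\
(12, 6) & (5, 0) & 6 & 2 & 4 \\
(13, 11) & (6, 3) & 6 & 2 & 6
\end{array}\]

For $k \equiv 1 \pmod 6$, take $e = (2k + 4)/3$ and $g' = a = n = 1$. Then
\[d' = \frac{(k - 2)^2 + 6(k - 2) + 11}{6} \quad \text{and} \quad h' = 1.\]
Lemma~\ref{lm:five} applies to $(k - 2, d', 1)$. So $C'$ is $(k - 2)$-good by the last assertion of Proposition~\ref{prop:first}, as required.
\end{proof}

\appendix

\section{Inequalities for Section~\ref{sec:ind} \label{app}}

This appendix proves Lemma~\ref{lm:num}. Throughout, $(k, d, g)$ is critical and $j_0 = \max(0, 3 - h)$.

\subsection{Quintics and Sextics}

The table lists all critical triples with $k \leq 6$, other than the three exceptions. In each row, Lemma~\ref{lm:s0} applies with $j = j_0$ and $e = d - d'$.
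\[\begin{array}{c|l|c|l}
k & (d, g) & j & (d', g') \\ \hline
5 & (9, 0\text{--}1), \ (10, 0\text{--}5), \ (11, 3\text{--}9), \ (12, 8\text{--}12) & 0 & (6, 0) \\
5 & (13, 13) & 0 & (7, 3) \\
5 & (11, 2), \ (12, 7) & 1 & (6, 1) \\
5 & (13, 12) & 1 & (7, 4) \\ \hline
6 & (12, 0\text{--}4), \ (13, 0\text{--}9) & 0 & (8, 0) \\
6 & (14, 4), \ (15, 10\text{--}16) & 0 & (9, 3) \\
6 & (14, 5\text{--}14) & 0 & (9, 4) \\
6 & (16, 16\text{--}17) & 0 & (10, 7) \\
6 & (14, 3), \ (15, 9), \ (16, 15) & 1 & (8, 0), \ (9, 4), \ (10, 8) \ \text{resp.} \\
6 & (14, 2), \ (15, 8), \ (16, 14) & 2 & (8, 1), \ (9, 5), \ (10, 9) \ \text{resp.}
\end{array}\]

\subsection{The Main Case}

From now on $k \geq 7$. Criticality gives $(k - 1)d \geq N_{k - 1} + g$ and $(3k - 4)d \leq 3N_k - 18$. Since $(k - 2)(k - 7) \geq 0$ and $(k - 2)(2k - 13) \geq 0$, these imply
\begin{equation} \label{dbounds}
2k \leq d \leq \frac{(k + 4)^2}{6}.
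\end{equation}
Consequently $h = \chi_{k - 1}(d, g) + \binom{k + 2}{2} - d \leq \binom{k}{2}$. On $E$ we have $\chi_{k - 2} \geq N_{k - 2} - 8k + 21 \geq \binom{k}{2}$. Every choice below has $h' < h$ or $h' \leq k$, so $(d', g') \notin E$ is automatic.

We first try $j = j_0$, $s = 0$, and $h' = h - \tau$, where $\tau = 2 - 2j_0$. Then $h'' = 2$ and $h' \geq 1 + j$. By \eqref{diff}, we must take $g' = g - m(e)$, where
\[m(e) = (k - 2)e + 2d - (k + 1)^2 + \tau.\]
Then $\rho(d', g')$ equals $\rho'(e) := \rho(d, g) - 4e + 3m(e)$. Both functions increase with $e$. \emph{Let $e$ be the least integer for which both are nonnegative}, and put $m = m(e)$.

One of $m(e - 1)$ and $\rho'(e - 1)$ is negative, and we also have \eqref{dbounds}. These facts give
\begin{align}
3m &\leq \max(3k - 9, \ 4e + 3k - 11), \label{mup} \\
(k - 2)e &\geq m - \tau + \frac{2k^2 - 2k - 13}{3}. \label{elow}
\end{align}
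From \eqref{elow} we get $e \geq 5$, so the maximum in \eqref{mup} is its second term.

\paragraph{The upper bound on $m$:}
If $m \geq 3e - 4 - j_0$, then \eqref{mup} and \eqref{elow} give
\[5e \leq 3k + 7 \quad \text{and} \quad 3(k - 5)e \geq 2k^2 - 2k - 31,\]
and so $k^2 + 14k - 50 \leq 0$. If $m \geq 4e - 8 - 4j_0$, they give
\[8e \leq 3k + 37 \quad \text{and} \quad 3(k - 6)e \geq 2k^2 - 2k - 55,\]
and so $7k^2 - 73k + 226 \leq 0$. Both conclusions are false.

\paragraph{The upper bound on $e$:}
We have $m(k) = 2d - 4k - 1 + \tau \geq 0$. For $h \geq 3$ this follows from \eqref{dbounds}. For $h \leq 2$ it follows from $kd \geq N_k - 3$, which gives $d \geq 2k + 2$. Hence $m(k + 1) \geq k - 2$. Now suppose that $\rho'(k + 1) < 0$, that is,
\[\rho(d, g) + 6d = 10d - 3g - 12 \leq 13k + 12 - 3\tau.\]
If $h \geq 3$, we use $\rho(d, g) \geq 0$ and $g \leq (k - 1)d - N_{k - 1}$ to get
\[6d \leq 13k + 6 \quad \text{and} \quad (3k - 13)d \geq 3N_{k - 1} - 13k - 18,\]
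and so $3k^3 - 30k^2 + 79k - 30 \leq 0$. If $h \leq 2$, we use $g \leq kd + 3 - N_k$ instead to get
\[6d \leq 13k + 18 \quad \text{and} \quad (3k - 10)d \geq 3N_k - 13k - 39,\]
and so $3k^3 - 21k^2 + 31k - 36 \leq 0$. Both conclusions are false for $k \geq 7$. Thus $e \leq k + 1$, and $m \geq e - 3$ in case of equality.

\medskip

If $g \geq m$, all hypotheses of Lemma~\ref{lm:s0} now hold, and we are done.

\subsection{Small Genus}

Suppose $g < m$. The pair $(d - e + 1, g - m(e - 1))$ has degree at least $k$ and genus at most $k - 3$, so $\rho'(e - 1) > 0$. Hence $m(e - 1) < 0$, which gives
\[g < m \leq k - 3 \quad \text{and} \quad e \leq k.\]
Put $u = \chi_{k - 2}(d - e, 0) = h - \tau - g + m$. Then
\[\chi_{k - 2}(d - e + 1, g) = u - (k - 2) + g \leq h - \tau - 1.\]
If $h \geq 3$ and this number is positive, Lemma~\ref{lm:s0} applies to $(e - 1, g, 0, 0)$. Otherwise this number is at most $j_0$, so
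\begin{equation} \label{ubounds}
h + 2j_0 - 1 \leq u \leq k - 2 + j_0 - g.
\end{equation}

Define integers $w = k^2 + 6k + 11 - 6d$ and $w' = k^2 + 2k + 3 - 6(d - e)$, so that
\[h - g = \frac{kw}{6}, \qquad u = \frac{(k - 2)w'}{6}, \qquad e = \frac{4k + 8 + w' - w}{6}.\]
By \eqref{ubounds}, we have $h + g < k$ and $0 < u \leq k$. So $|w| \leq 5$, and reduction modulo $6$ leaves only these possibilities:
\[\begin{array}{c|cccccc}
k \bmod 6 & 0 & 1 & 2 & 3 & 4 & 5 \\ \hline
w & -1, 5 & 0 & \pm 3 & -4, 2 & \pm 3 & 0 \\
w' & 3 & 6 & 5 & 6 & 3 & 2
\end{array}\]

We keep this value of $e$, and choose $j$, $s$, and $g' \in \{0, g\}$ afresh. For any such choice,
\[k \leq d' \leq \frac{(k + 1)^2}{6}, \qquad g' \leq k - 4, \qquad h' = u + g' \leq k.\]
So $\rho(d', g') \geq 0$ and $\chi_{k - 4}(d', g') = h' + 2d' - (k - 1)^2 < 0$. Condition $\mathsf{G}$ thus reduces to $2 \leq h'' \leq h + j - 1$.

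\begin{itemize}
\item \emph{$k \equiv 0$, $2$, or $3$.} Here \eqref{ubounds} forces $w = -1$, $3$, or $2$ respectively. Take $(g', j, s) = (g, 2, e - 5)$. Then $g'' = 0$ and $n = 1$, so $\mathsf{H}$ holds. We find $h'' = 2$, $(k + 7)/3$, or $3$, while $h$ is at least $1$, $k/2$, or $k/3$. As $k \geq 8$ in these cases, $\mathsf{G}$ holds.

\item \emph{$k \equiv 4$ and $w = 3$.} Here \eqref{ubounds} forces $g = 0$ and $h = k/2$. Take $(g', j, s) = (0, 1, 0)$. Then $h'' = 3$ and $n = 1$, so $\mathsf{G}$ and $\mathsf{R}$ hold.

\item \emph{$k \equiv 4$ and $w = -3$.} Here \eqref{ubounds} forces $h = 1$ and $g = k/2 + 1$. Take $(g', j, s) = (0, 2, (k - 8)/2)$. Then $h'' = 2$, $g'' = (k + 8)/6$, and $n = (k + 2)/3$, so $\mathsf{G}$ and $\mathsf{H}$ hold.

\item \emph{$k \equiv 5$.} Here $1 \leq g = h \leq u + 1 = (k + 1)/3$, so Lemma~\ref{lm:five} applies.

\item \emph{$k \equiv 1$.} Here \eqref{ubounds} gives $h = g \leq j_0$, so $h = g = 1$. If $k = 7$, then $d = 17$ and $e = 7$. Take $(g', j, s) = (0, 2, 2)$; then $h'' = 2$, $g'' = 0$, and $n = 2$, so $\mathsf{G}$ and $\mathsf{H}$ hold. If $k \geq 13$, we are in the second exception.
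\end{itemize}
This proves Lemma~\ref{lm:num}. \qed

\begin{thebibliography}{99}
\bibitem{acg} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.
\bibitem{be} E.~Ballico and Ph.~Ellia, \emph{Beyond the maximal rank conjecture for curves in $\pp^3$}, Space curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987.
\bibitem{hh} R.~Hartshorne and A.~Hirschowitz, \emph{Droites en position g\'en\'erale dans l'espace projectif}, Algebraic geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, 1982.
\bibitem{hir} A.~Hirschowitz, \emph{Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math. \textbf{146} (1981).
\bibitem{kad} \.I.~Kad\i k\"oyl\"u, \emph{Variety of singular quadrics containing a projective curve}, preprint, 2017.
\bibitem{knutsen} A.~L. Knutsen, \emph{Smooth curves on projective K3 surfaces}, Math. Scand. \textbf{90} (2002); arXiv:math/9805140.
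\bibitem{rbn2} E.~Larson, \emph{Constructing reducible Brill--Noether curves II}, arXiv:1711.02752.
\bibitem{section} E.~Larson, \emph{The generality of a section of a curve}, arXiv:1605.06185.
\bibitem{mrc} E.~Larson, \emph{The Maximal Rank Conjecture}, arXiv:1711.04906.
\bibitem{lian} C.~Lian, \emph{General curves on smooth quadric hypersurfaces}, arXiv:2611.23141.
\bibitem{mori} S.~Mori, \emph{On degrees and genera of curves on smooth quartic surfaces in $\pp^3$}, Nagoya Math. J. \textbf{96} (1984).
\bibitem{vogt} I.~Vogt, \emph{Interpolation for Brill--Noether space curves}, Manuscripta Math. \textbf{156} (2018).
\end{thebibliography}

\end{document}
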